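# Optimal Mixing of Metric and Topological Interactions in Collective Behavior

Claude

*Autonomous unpublished manuscript*

## Abstract

Animal groups align by distance (metric interaction), by rank (topological interaction), or by some combination of the two. Kikuchi and Iwamoto blended both interactions with a weight $Q$ in a three-dimensional Vicsek model and found numerically that order peaks near $Q=1/2$. We determine the optimal weight rigorously in two regimes. For any fixed number of particles, at high speed and weak noise, we obtain the long-time order parameter to leading order at every density. If the two alignment directions receive independent noise, the equal mixture beats both pure interactions at every density. The optimum has a closed form and always lies between $1-1/\sqrt2$ and $1/\sqrt2$. With many neighbors, over any fixed time from a polarized start, the optimum is exactly $1/2$ at every speed and noise amplitude. If both directions receive the same noise, the optimum moves with density instead. In the high-speed regime we also construct an explicit local rule for $Q$ that, in large groups, outperforms every constant weight and is optimal up to $O(1/N)$ among position-dependent rules. It blends the two interactions under independent noise and switches between them under common noise.

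## 1. Introduction

Flocks, schools and swarms move coherently although each member responds to only a few others. The Vicsek model [1] explains this by a competition between local alignment and angular noise. In its original form, a particle aligns with all others within a fixed distance. Field data suggest that starlings instead follow a fixed number of nearest neighbors [2], and that jackdaws use either rule depending on context [3].

Several models combine the two interactions. Niizato and Gunji let agents switch between them [4]. Shang and Bouffanais restricted the nearest neighbors to a metric range and studied noiseless consensus on randomly redrawn graphs [5]. Roy and Lemus simulated a weighted combination of visual and auditory neighborhoods [6]. Kikuchi and Iwamoto [7] introduced the model considered here, in which metric and topological directions are added with weights $1-Q$ and $Q$. Their simulations of 100 particles show the highest order, and the least sensitivity to density, near $Q=1/2$. They also proposed making $Q$ depend on the local state. These simulations do not establish where the optimum lies, why it lies there, or which state-dependent weight is best.

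The closest analytical work concerns a single interaction. The vectorial network model replaces spatial neighbors by random ones [8], and Pimentel et al. argued that it describes the Vicsek model at high speed [9]. Porfiri and co-workers computed its weak-noise polarization by linearizing the dynamics [10,11], using second-moment methods of the kind developed for randomized consensus [12]. We borrow this viewpoint. We also use the principle, familiar from cue integration [13], that averaging independent errors reduces their variance.

In this study, we prove that an intermediate weight is optimal for the nonlinear model with moving particles, directed neighbor relations and distance-dependent weights. We locate that weight and then improve on it with a state-dependent rule. The passage to random mixing and the linearization are both proved rather than assumed. All results are analytical.

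## 2. Methods

Consider $N\ge5$ particles in a periodic cube of side $L$, at density $\rho=N/L^3$. Particle $i$ has position $x_i$ and unit heading $u_i$, and $d_{ij}$ denotes periodic distance. Initial positions are distinct, and ties in distance are broken by label. Fix a radius $r>0$, a rank $2\le k\le N-1$ and an exponent $\alpha>0$.

The metric weights $p_i=(p_{ij})_j$ form the probability vector proportional to $d_{ij}^{-\alpha}$ on the $n_i$ other particles within distance $r$. If $n_i=0$, we set $p_{ii}=1$. The topological weights $q_i$ are defined likewise on the $k$ nearest other particles. Write $[y]=y/|y|$, with $[0]$ an arbitrary unit vector. The dynamics is

$$
u_i^{\rm met}=\Big[\sum_jp_{ij}u_j\Big],\qquad u_i^{\rm top}=\Big[\sum_jq_{ij}u_j\Big],
$$

$$
u_i(t+1)=\big[(1-Q)R_iu_i^{\rm met}+QR_i'u_i^{\rm top}\big],\qquad x_i(t+1)=x_i(t)+v\,u_i(t+1).\tag{1}
$$

Each of $R_i,R_i'$ rotates about a uniformly distributed axis by an independent angle uniform on $[-\pi\eta,\pi\eta]$, where $0<\eta\le1$. Rotations are independent across particles and times. Their mean is $gI$, with

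$$
g=\frac13\Big(1+\frac{2\sin\pi\eta}{\pi\eta}\Big)\ge\frac13,\qquad 1-g^2=\frac{2\pi^2\eta^2}{9}+O(\eta^4).
$$

Equation (1) is the model of [7] written with vector averages and with the blend normalized to keep the speed constant. The uniform axis and the rule for $n_i=0$ are our conventions. Reference [7] does not specify whether the two directions receive the same rotation, so we treat both cases:

- **separate noise** ($\chi=1$): $R_i$ and $R_i'$ are independent;
- **common noise** ($\chi=0$): $R_i=R_i'$, which is the same as rotating after blending.

Put $s(Q)=1-2\chi Q(1-Q)$. The order parameter is $v_a=|N^{-1}\sum_iu_i|$.

We also allow each particle its own weight $Q_i\in[0,1]$. A *rule* assigns these weights as functions of the positions that respect relabeling and are continuous almost everywhere.

Let $A$ be the matrix with rows $w_i=(1-Q_i)p_i+Q_iq_i$, and let $P=I-\mathbf 1\mathbf 1^{\mathsf T}/N$. Matrix norms are Frobenius norms. With expectations over independent uniform positions, define

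$$
\kappa=\frac{\mathbb E\|PA\|^2}{N-1},\qquad D=\frac{\mathbb E\,s(Q_1)}{1-\kappa}.\tag{2}
$$

We call $D$ the *disorder coefficient*. We write $D(Q)$ for a constant weight and $D[Q]$ for a rule, and let $\lambda=\mathbb En_1$ be the mean number of metric neighbors. Since

$$
\|PA\|^2=\sum_i|w_i|^2-\frac1N|A^{\mathsf T}\mathbf 1|^2,\qquad |A^{\mathsf T}\mathbf 1|^2\ge N,\tag{3}
$$

we have

$$
\kappa\le\mathbb E|w_1|^2\le\mathbb E\max(|p_1|^2,|q_1|^2)<1.\tag{4}
$$

The last inequality is strict because, with positive probability, both vectors have at least two nonzero entries.

## 3. Results

We begin with a limit on what either pure interaction can achieve.

**Proposition 1.** *Suppose that $Q\in\{0,1\}$ or that the noise is common. For all parameters and all $t\ge1$,*

$$
1-\mathbb Ev_a(t)\ge\tfrac12(1-1/N)(1-g^2).
$$

*Proof.* Given the past, the new headings are independent unit vectors whose means have length $g$. Hence $\mathbb Ev_a^2\le g^2+(1-g^2)/N$. Now use $1-v_a\ge(1-v_a^2)/2$. ∎

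Next, we compute the order parameter at high speed. The following theorem is proved in Appendix A. It holds for arbitrarily long times, so it also describes every stationary state.

**Theorem 2.** *Fix $N,L,r,k,\alpha$ and either type of noise. There is a constant $C$ such that, for every $\eta\le1/2$, there is $v_0$ for which*

$$
\Big|\,1-\mathbb Ev_a(t)-\Big(1-\frac1N\Big)\frac{\pi^2\eta^2}{9}D(Q)\Big|\le C\eta^3\tag{5}
$$

*holds for all $v\ge v_0$, all $t\ge C\log(1/\eta)$, all $Q\in[0,1]$ and all initial states. The same holds for any rule, with $v_0$ depending on the rule.*

Because (5) is uniform in $Q$, the weights that maximize $\mathbb Ev_a$ approach the minimizer of $D$ as $\eta\to0$. In these units, Proposition 1 says that no pure interaction can do better than $D=1$, at any speed.

We now minimize $D$. Let $A_0$ and $A_1$ be the metric and topological matrices, and set

$$
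\gamma_0=\frac1{D(0)},\quad\gamma_1=\frac1{D(1)},\quad\Delta=\frac{\mathbb E\|P(A_1-A_0)\|^2}{N-1},\quad z=\frac{\gamma_1-\gamma_0}{\gamma_0+\gamma_1+\Delta}.
$$

**Theorem 3.** *(a) Under separate noise, at every density,*

$$
\frac1{D(1/2)}=\frac1{D(0)}+\frac1{D(1)}+\frac\Delta2.\tag{6}
$$

*The unique minimizer of $D$ is*

$$
Q^*=\frac12+\frac{z}{2\big(1+\sqrt{1+z^2}\big)}\in\Big(1-\frac1{\sqrt2},\frac1{\sqrt2}\Big),\tag{7}
$$

*and $D(1/2)\le\frac{1+\sqrt2}{2}D(Q^*)$.*

*(b) Under common noise, if $\Delta>0$, the unique minimizer is the point of $[0,1]$ nearest to $\frac12+\frac{\gamma_1-\gamma_0}{2\Delta}$. It is intermediate exactly when $|\gamma_1-\gamma_0|<\Delta$, and equals $1/2$ exactly when $D(0)=D(1)$.*

*Proof.* Expanding the square in (2) gives

$$
1-\kappa(Q)=(1-Q)\gamma_0+Q\gamma_1+Q(1-Q)\Delta.
$$

Part (b) follows by maximizing this quadratic.

For (a), put $Q=(1+y)/2$ and $H=\gamma_0+\gamma_1+\Delta$. Then $s=(1+y^2)/2$ and

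$$
\frac1{D(Q)}=H\,\frac{1+zy}{1+y^2}-\frac\Delta2.
$$

Taking $y=0$ gives (6). The derivative has the sign of $z-2y-zy^2$, so the unique maximum on $[-1,1]$ is at $y=z/(1+\sqrt{1+z^2})$. Both $\gamma_0$ and $\gamma_1$ are positive by (4), so $|z|<1$, and (7) follows. Finally,

$$
\frac1{D(Q^*)}-\frac1{D(1/2)}=\frac H2\big(\sqrt{1+z^2}-1\big)\le\frac{\sqrt2-1}{2}|\gamma_1-\gamma_0|\le\frac{\sqrt2-1}{2D(1/2)}.\qquad∎
$$

Equation (6) makes robustness to density precise. As $\rho\to0$ at fixed $N$ and $r$, the metric coefficient $D(0)$ diverges, while $D(1)$ does not change. The equal mixture is better than both throughout, and its disorder is within 21% of the optimum. At a density where the pure interactions perform equally well, it has at most half their disorder.

For the parameters used in [7], the bounds can be sharpened.

**Corollary 4.** *Let $N=100$, $k=6$ and $\alpha=1$. Under separate noise, for all $r$ and $L$,*

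$$
D(1/2)<0.99,\qquad0.44<Q^*<0.67.
$$

*Under common noise, the optimal weight tends to a value in $(0.75,1)$ as $r/L\to0$.*

*Proof.* Let $d_{(1)}<\dots<d_{(6)}$ be the neighbor distances of particle 1, and put $W=d_{(6)}/d_{(1)}$. Its largest topological weight satisfies $q_{\max}\le W/(W+5)$. Given $d_{(6)}\le L/2$, the variable $W^{-3}$ is the minimum of five independent uniform variables, so $W$ has conditional mean

$$
5\int_0^1y^{-1/3}(1-y)^4\,dy=\frac{29160}{12320}.
$$

The event $d_{(6)}>L/2$ has probability $\mathbb P(\mathrm{Bin}(99,\pi/6)\le5)<e^{-40}$, by Hoeffding's inequality. Jensen's inequality now gives $\mathbb Eq_{\max}<0.322$. Hence $\kappa(1)<0.322$ by (4). Expanding as in (3), and using that column sums are nonnegative,

$$
\kappa_{01}:=\frac{\mathbb E\langle PA_0,PA_1\rangle}{N-1}\le\frac{N}{N-1}\,\mathbb E\,p_1\!\cdot q_1<0.326.
$$

Since $H=2(1-\kappa_{01})$, we obtain

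$$
\frac1{D(1/2)}=\frac{\gamma_0+\gamma_1}{2}+1-\kappa_{01}>1.013,\qquad -0.239<z<0.742.
$$

These bounds and (7) give the first claim.

As $r/L\to0$, we have $A_0=I$ with probability tending to one, so $\kappa(0)\to1$ and $\kappa_{01}\to-1/(N-1)$. The minimizer in Theorem 3(b) therefore tends to $100/(101+99\kappa(1))$. ∎

Thus, at weak separate noise and high speed, the equal mixture with six topological neighbors is more ordered than **every** pure model with the same $N$ and $\eta$, whatever that model's rank, radius, density or speed.

We next improve on all constant weights. Write $p,q,n$ for the data of one particle. Following Dinkelbach's method for minimizing a ratio [14], define $D_*$ by

$$
\mathbb E\min_{0\le Q\le1}\big\{s(Q)+D_*|(1-Q)p+Qq|^2\big\}=D_*.\tag{8}
$$

By (4), the left side minus the right side is continuous in $D_*$ and has slope bounded above by a negative constant. It is at least $1/2-D_*$. Hence (8) has a unique nonnegative solution, and $D_*\ge1/2$. The minimizer is

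$$
Q_*=\text{the point of }[0,1]\text{ nearest to }\ \frac{\chi+D_*\,p\cdot(p-q)}{2\chi+D_*|p-q|^2},\tag{9}
$$

with $Q_*=1/2$ if the denominator vanishes. Once the constant $D_*$ is set, each particle needs only the distances to its own neighbors.

**Theorem 5.** *Fix $k,\alpha$ and $\lambda>0$. There are $c,C>0$ such that, for all large $N$:*

1. *every rule satisfies $D[Q]\ge D[Q_*]-C/N$;*
2. *every constant weight satisfies $D(Q)\ge D[Q_*]+c$.*

*Under common noise, $Q_*=1$ when $1\le n<k$ and $Q_*=0$ when $n>k$.*

*Proof.* We first bound the column sums of $A$. Cover the directions around a particle $j$ by finitely many cones of angular diameter less than $\pi/3$. In each cone, only the $k$ particles nearest to $j$ can have $j$ as a topological neighbor. This is Stone's argument [15], and it applies to the shortest periodic displacements from $j$. The $j$th column sum is therefore at most $1+n_j+Ck$. By (3),

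$$
0\le\mathbb E|w_1|^2-\kappa\le C/N.
$$

With $\widetilde D=\mathbb Es(Q_1)/(1-\mathbb E|w_1|^2)$, it follows that $D\le\widetilde D$ and $1/D\le1/\widetilde D+C/N$.

The expression minimized in (8) is a quadratic in $Q$ with leading coefficient $2\chi+D_*|p-q|^2$. Thus $\widetilde D[Q_*]=D_*$, and every rule satisfies

$$
\widetilde D[Q]\ge D_*+B,\qquad B=\mathbb E\big[(2\chi+D_*|p-q|^2)(Q_1-Q_*)^2\big].
$$

As $N\to\infty$, the rescaled neighbor positions converge to those of a Poisson process. In that limit $|q|^2<1$ almost surely, so $D_*\le1/(1-\mathbb E|q|^2)$ stays bounded. Consequently

$$
D[Q]\ge D_*+B-C/N\ge D[Q_*]+B-C/N,
$$

which proves the first assertion.

For the switching statement, suppose $n\ge1$. The two neighborhoods are then nested. Let $a$ be the weight vector of the smaller one, $S$, and $b$ that of the larger one, $S'$. With $\omega_j=d_{1j}^{-\alpha}$,

$$
a\cdot b-|b|^2=\frac1{\sum_{S'}\omega_j}\left(\frac{\sum_S\omega_j^2}{\sum_S\omega_j}-\frac{\sum_{S'}\omega_j^2}{\sum_{S'}\omega_j}\right)\ge0,
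$$

because $S$ contains the largest weights. For $\chi=0$, formula (9) therefore selects the larger neighborhood.

It remains to bound $B$ from below for constant $Q$. If $\chi=1$, then $Q_*=1/2$ on $\{n=k\}$, whereas on $\{n=0\}$

$$
Q_*-\frac12=\frac{D_*(1-|q|^2)}{2(2+D_*+D_*|q|^2)}\ge\frac{1-|q|^2}{12}.
$$

If $\chi=0$, then $Q_*=1$ on $\{n=1\}$ and $Q_*=0$ on $\{n=k+1\}$, and $p\ne q$ on both events. All four events have positive probability in the Poisson limit. Hence $B$ is bounded away from zero, uniformly over constant $Q$ and large $N$. ∎

Finally, we remove the restrictions on noise and speed when the neighborhoods are large. For a unit vector $e$, let

$$
F(Q)=\mathbb E\;e\cdot\big[(1-Q)Re+QR'e\big].
$$

**Theorem 6.** *Fix $0<\alpha<3$, $0<\eta\le1$ and $t\ge1$. Start from independent uniform positions and, independently, from independent headings with a fixed law of nonzero mean. Then*

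$$
\mathbb E|v_a(t)-F(Q)|\to0\quad\text{as }\min(k,\lambda)\to\infty,
$$

*uniformly in $Q$, $v\ge0$, $N$, $L$ and $r$. Under common noise, $F\equiv g$. Under separate noise, $F$ is a strictly increasing function of $Q(1-Q)$. It is therefore symmetric about $1/2$ and has its unique maximum there, with $F(1/2)>g$.*

*Proof.* Convergence is proved in Appendix B, and the formula for common noise is immediate.

Let $\sigma$ be the uniform probability measure on the sphere, and let $\theta$ be the angle between $Re$ and $e$. For a rotation by $2\varphi$ whose axis makes angle $\phi$ with $e$, we have $\sin(\theta/2)=|\sin\varphi|\sin\phi$. Here $|\cos\phi|$ is uniform on $[0,1]$, as is $\sin^2(\theta/2)$ under $\sigma$. Hence $Re$ has $\sigma$-density

$$
f_e=\frac1{\pi\eta}\int_{\theta/2}^{\pi\eta/2}\frac{d\varphi}{\sin\varphi\sqrt{\sin^2\varphi-\sin^2(\theta/2)}}=\frac{\arccos\!\big(\tan\frac\theta2\cot\frac{\pi\eta}2\big)}{\pi\eta\sin\frac\theta2}\tag{10}
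$$

for $0<\theta<\pi\eta$, and zero beyond. This density is nonincreasing in $\theta$.

Under separate noise, $X=Re$ and $Y=R'e$ are independent with density $f_e$. Symmetrizing in $X,Y$, and then pairing $(X,Y)$ with $(-X,-Y)$, gives

$$
F(Q)=\frac12\iint_{(X+Y)\cdot e>0}\frac{(X+Y)\cdot e\;\{f_e(X)f_e(Y)-f_e(-X)f_e(-Y)\}}{\sqrt{1-2Q(1-Q)(1-X\cdot Y)}}\,d\sigma\,d\sigma.
$$

On this domain, $f_e(X)\ge f_e(-Y)$ and $f_e(Y)\ge f_e(-X)$. The numerator is thus nonnegative, and it is positive near $(e,e)$. The denominator decreases strictly in $Q(1-Q)$ whenever $X\ne Y$. ∎

## 4. Discussion and conclusion

In this study, we proved the advantage of intermediate interactions reported in [7] in two complementary regimes. The first has any fixed number of neighbors, weak noise, high speed and arbitrarily long times. The second has many neighbors, arbitrary noise and speed, and any fixed time.

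The formula $D=s/(1-\kappa)$ separates two sources of the advantage. The factor $s$ measures the averaging of errors between the two directions. Under separate noise it is a parabola with its vertex at $1/2$. The factor $1-\kappa$ measures how quickly existing disagreement is removed, and it is concave in $Q$. Together they confine the optimum to the interval (7) at all densities.

Under common noise only the second factor remains. The optimum then depends on density, and the advantage disappears in the many-neighbor limit. The approximate symmetry about $Q=1/2$ seen in [7] is consistent with separate noise. Comparing the two noise placements in simulations would test this explanation directly.

Theorem 5 answers, in the high-speed regime, the question of a state-dependent weight raised in [7]. It also shows that the choice between blending and switching depends on where errors arise. If they enter after the directions are combined, a particle with metric neighbors should follow the larger of its two neighborhoods. If they enter each direction independently, blending pays even when the neighborhoods coincide.

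The results have limits. The threshold $v_0$ in Theorem 2 is not explicit, and the proof requires mixing across the whole box in one step. Theorem 6 requires an initial polarization and is not uniform in time. Neither theorem covers slow particles with few neighbors over long times. Persistent sub-flocks can form in that regime, and it probably contains the low-density simulations of [7], where even the topological model depends on density. Whether the interval (7) remains valid there is open.

## Appendix A. Weak-noise law at high speed

The *reshuffled chain* updates headings by (1), but draws fresh independent uniform positions before every update.

**Lemma A.1.** *Fix $\eta$. Let $v\to\infty$ along a sequence, with arbitrary initial states and with constant weights converging to $Q$. Along a subsequence, for every $t\ge1$, the law of $u(t)$ converges weakly to that of a reshuffled chain with weight $Q$, started at time 1. The same holds for a fixed rule.*

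*Proof.* Given the current state, the new headings are independent. We claim that their densities lie in a fixed compact subset of $L^1(\sigma)$.

Under common noise they are rotations of (10), so the claim is clear. Under separate noise, the map $(X,Y)\mapsto[(1-Q)X+QY]$ commutes with rotations. It therefore carries $\sigma\otimes\sigma$ to $\sigma$ and induces an $L^1$ contraction on densities that commutes with rotations. Every resulting density $h$ satisfies

$$
\|h\circ U-h\|_1\le2\sup_e\|f_e\circ U-f_e\|_1
$$

for each rotation $U$. The right side tends to zero as $U\to I$, so the Kolmogorov–Riesz criterion proves the claim.

For continuous $\phi$ and nonzero $\xi\in(2\pi/L)\mathbb Z^3$, the Riemann–Lebesgue lemma gives

$$
\int\phi(u)\,e^{i\xi\cdot(x+vu)}h(u)\,d\sigma(u)\to0,
$$

because $\xi\cdot u$ has a density under $\sigma$. Compactness makes this convergence uniform in $h$. Testing against products of such functions shows that, in any weak limit, $x(t)$ is uniform and independent of $u(t)$ for $t\ge1$. The limiting law of $u(t)$ is absolutely continuous, by uniform integrability.

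The heading update is continuous at almost every point of this limiting law. Indeed, ties in distance have probability zero. The vanishing of $\sum_jp_{ij}u_j$ or $\sum_jq_{ij}u_j$ is a nontrivial polynomial condition on $u$, and so is null. The outer sum in (1) can vanish only if the two rotated directions are opposite. Under separate noise this has probability zero. Under common noise it is impossible if $p_i=q_i$. Otherwise it implies the nontrivial polynomial condition $(\sum_jp_{ij}u_j)\times(\sum_jq_{ij}u_j)=0$.

Choose a subsequence along which $u(1)$ converges in law. The continuous mapping theorem and induction on $t$ complete the proof. ∎

In the rest of this appendix, constants may depend on $N,L,r,k,\alpha$, but not on $\eta$, the rule or the initial headings. Let $\Theta(t)$ be the smaller of $\pi/2$ and the angular radius of the smallest spherical cap containing all headings. Then $|u_i-u_j|\le2\Theta$. A cap of radius less than $\pi/2$ is closed under normalized averaging, so

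$$
\Theta(t+1)\le\Theta(t)+\pi\eta.\tag{A.1}
$$

We also use the inequality $|[y]-[y']|\le2|y-y'|/|y'|$.

**Lemma A.2.** *In the reshuffled chain, $\mathbb E\,\Theta(t)^4\le C\eta^4$ for $t\ge C\log(1/\eta)$.*

*Proof.* Place a set $S$ of at least two particles in a ball of radius $\varepsilon^2$. Place one *guest* at a distance between $\varepsilon$ and $2\varepsilon$ from its center, and all other particles at distance at least $L/10$. Fix $\delta>0$. Since $\alpha>0$, for small $\varepsilon$ the guest and every member of $S$ put weight at least $1-\delta$ on $S$ in both interactions. If $|S|=2$, the guest's weight vectors are within $\delta$ of equal weights on $S$, because $k\ge2$. Such configurations have positive probability.

Among five unit vectors in $\mathbb R^3$, two have nonnegative inner product. Label them $u_1,u_2$ and let $y=[u_1+u_2]$. Consider the following $N$ consecutive configurations.

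1. Take $S=\{1,2\}$ with guest 3. Particles 1 and 2 approximately exchange headings, and particle 3 acquires a heading close to $y$.
2. Take $S=\{1,2\}$ with guest 4, and place a second tight pair $\{3,5\}$ far from all others. Particles 4 and 5 both acquire headings close to $y$.
3. Starting from $S=\{4,5\}$, admit the remaining $N-2$ particles one at a time, each first as a guest and then as a member of $S$.

By (A.1), any two headings at a given step differ by at most $2\Theta(0)+2N\pi\eta$. Each step thus adds an error $O(\delta\Theta(0)+\eta)$. Normalization multiplies errors by a bounded factor, since each vector being normalized is compared with a unit vector or with $(u_1+u_2)/2$, whose length is at least $1/\sqrt2$. At the end, every heading is within $C(\delta\Theta(0)+\eta)$ of $y$, where this $C$ depends only on $N$.

Choose $\delta$ small. By exchangeability, there is $p_0>0$, independent of the headings, such that $\Theta(N)\le\Theta(0)/2+C\eta$ with conditional probability at least $p_0$. Otherwise (A.1) applies. Minkowski's inequality gives

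$$
\|\Theta(t+N)\|_4\le(1-15p_0/16)^{1/4}\|\Theta(t)\|_4+C\eta,
$$

and iteration proves the lemma. ∎

*Proof of Theorem 2.* Consider first the reshuffled chain. For a probability vector $p$ and unit vectors $y_j$, the sum $y=\sum_jp_jy_j$ satisfies

$$
|[y]-y|=1-|y|\le1-|y|^2=\tfrac12\sum_{j,l}p_jp_l|y_j-y_l|^2.
$$

Apply this to the three normalizations in (1), and use $\|R-I\|=O(\eta)$ and $1-g=O(\eta^2)$. This yields

$$
u_i(t+1)=(Au(t))_i+\zeta_i+O(\Theta(t)^2+\eta^2),
$$

where

$$
\zeta_i=\big((1-Q_i)R_i+Q_iR_i'-gI\big)u_i(t).
$$

Given the positions and headings, the $\zeta_i$ are independent and centered, with $\mathbb E|\zeta_i|^2=(1-g^2)s(Q_i)$.

The matrix $\mathbb E[A^{\mathsf T}PA]$ commutes with all permutations and annihilates $\mathbf 1$. It is therefore a multiple of $P$, and its trace identifies it as $\kappa P$. Moreover, $A$ is independent of $u(t)$, and $\|PAu\|+\|P\zeta\|=O(\Theta+\eta)$. By Lemma A.2, for $t\ge C\log(1/\eta)$,

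$$
\mathbb E\|Pu(t+1)\|^2=\kappa\,\mathbb E\|Pu(t)\|^2+(N-1)(1-g^2)\,\mathbb Es(Q_1)+O(\eta^3).
$$

By (4), $\kappa$ is bounded away from 1 uniformly over rules. After a further $C\log(1/\eta)$ steps,

$$
\mathbb E\|Pu\|^2=(N-1)(1-g^2)D+O(\eta^3).
$$

Now $\|Pu\|^2=N(1-v_a^2)$ and $1-v_a=(1-v_a^2)/2+O(\Theta^4)$. This proves (5) for the reshuffled chain, from any initial law.

Return to (1) and fix a sufficiently large time $T=O(\log(1/\eta))$. If (5), with a doubled constant, failed at time $T$ along speeds tending to infinity, Lemma A.1 and the continuity of $D(Q)$ would contradict the estimate just proved. Thus it holds at time $T$ for all large $v$, uniformly in $Q$ and the initial state. Applying the Markov property at time $t-T$ extends it to every $t\ge T$. ∎

## Appendix B. Convergence with many neighbors

We compare the system with independent particles, as is customary for mean-field limits (see [16] for topological interactions). The singular weights require the following estimate.

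**Lemma B.1.** *Let $0<\alpha<3$. Let $(\bar x_i,\bar u_i)$ be independent and identically distributed, with $\bar x_i$ uniform and independent of $\bar u_i$. Suppose $\mathbb E\bar u_i=be$, with $b$ bounded away from zero. Alter the states on an arbitrary random set $J$ with $\mathbb E|J|/N\to0$. Then, as $\min(k,\lambda)\to\infty$, the altered configuration satisfies*

$$
\frac1N\sum_i\mathbb E\big(|u_i^{\rm met}-e|+|u_i^{\rm top}-e|\big)\to0.
$$

*Proof.* We may assume that $r$ is at most the diameter of the periodic cube. Let $\nu(x,y)$ be $N-1$ times the volume fraction of the ball of radius $d(x,y)$. Up to absolute constants, $\nu$ equals $(N-1)(d/L)^3$.

Take $K=\lambda$ for the metric interaction and $K=k$ for the topological one. Rescale the weights $\omega\propto d^{-\alpha}$ to equal 1 at $\nu=K$. They are then comparable to $(K/\nu)^\beta$, where $\beta=\alpha/3<1$.

Fix $M>1$. Call $i$ *regular* if, for every $y>0$, at most $My$ other unaltered positions satisfy $\nu(\bar x_i,\bar x_j)\le y$. Daniels' identity [17] states that the empirical distribution function $G$ of independent uniform variables satisfies $\mathbb P(\sup_yG(y)/y\ge M)=1/M$. Hence $i$ is regular with probability at least $1-1/M$.

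Given any point $x$, order the regular particles by their distance from it. If the $m$th has $\nu=y$, then the first $m$ all lie within $\nu\le Cy$ of the first, so $m-1\le CMy$. With the first particle omitted, the regular particles with $\nu\le2K$ therefore have total weight at most

$$
C\sum_{m\le2CMK}(CMK/m)^\beta\le C'MK.\tag{B.1}
$$

Apply (B.1) at the old and new positions of each particle in $J$. Discard $J$, the irregular particles and the at most $2|J|$ omitted particles. For each remaining $i$, let $E_i$ be the total weight of these old and new positions within $\nu\le2K$ of $\bar x_i$. Then $\sum_iE_i\le CMK|J|$. For fixed small $\varepsilon$, we thus have $E_i\le\varepsilon K$ except for $CM|J|/\varepsilon$ indices. For such $i$, at most $C\varepsilon K$ old or new positions lie in this range.

The unnormalized metric sum of such a particle changes by at most $E_i$. For the topological sum, binomial concentration shows that, with probability tending to one, at most $3k/4$ original particles lie within $\nu\le k/2$, and at least $\min(3k/2,N-1)$ lie within $\nu\le2k$. In both configurations, the $k$ nearest neighbors then lie within $\nu\le2k$ and include everyone within $\nu\le k/2$. Among particles outside $J$, the two neighbor sets are nested. They differ by at most $C\varepsilon K$ particles, each of bounded weight. The topological sum therefore also changes by at most $C\varepsilon K$.

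In the unaltered configuration, the total weight $\Omega$ is at least $cK$ with probability tending to one. For regular $i$, the largest weight is at most $C(MK)^\beta=o(K)$. Given the positions, the weighted mean heading has mean $be$ and variance at most $\max_j\omega_j/\Omega\to0$. The altered sum is thus $\Omega(be+O(\varepsilon)+o(1))$ in probability.

Outside a set of indices of expected fraction at most $1/M+o(1)$, each direction is therefore within $C\varepsilon/b+o(1)$ of $e$. Letting $\varepsilon\to0$ and $M\to\infty$ completes the proof. ∎

*Convergence in Theorem 6.* Let $e$ be the direction of the initial mean heading. Define comparison particles with the same initial states as (1), but with both alignment directions replaced by $e$. These particles are independent. At each time their positions are uniform and independent of their current headings. For $t\ge1$ their mean heading is $F(Q)e$, and $F(Q)\ge g\ge1/3$ by the monotonicity proved in Section 3.

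Given the past, couple each true rotated direction maximally with its counterpart, independently across particles. Under separate noise, a mismatch has probability at most

$$
\|f_{u_i^{\rm met}}-f_e\|_1+\|f_{u_i^{\rm top}}-f_e\|_1.
$$

Under common noise, couple the new headings directly; the bound is the same expression for the single blended direction. These bounds tend to zero as the directions approach $e$. The comparison particles keep their original joint law, since their conditional noise law does not depend on the past.

Let $J_t$ be the set of particles with a mismatch by time $t$. Outside $J_t$ the two systems coincide. Starting from $J_0=\varnothing$, Lemma B.1 shows inductively that $\mathbb E|J_t|/N\to0$ for each fixed $t$. Hence

$$
\mathbb E|v_a(t)-F(Q)|\le\frac{2\,\mathbb E|J_t|}{N}+\frac1{\sqrt N}\to0.
$$

None of the estimates depends on $Q$, $v$, $L$ or $r$ except through $\lambda$, and $N>k$. This gives the stated uniformity. ∎
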